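\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Z{\mathcal{Z}}
\newcommand\PZ{\mathcal{PZ}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\p}[1]{\medskip \noindent \emph{#1}.}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Affine actions and the level 4 braid group]{Affine actions and the
first homology of the level 4 braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

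\begin{abstract}
We give a short proof of the theorem of Kordek and Margalit that decomposes
the first homology of the level 4 braid group into irreducible representations
and shows that it is uniformly representation stable. The main step is an
elementary argument that every nonabelian affine action of the pure braid
group on the complex line comes from a sphere with four marked points.

As applications, we recover the Kordek--Margalit basis, and we show that the
degree 1 characteristic varieties of the braid arrangement have no translated
components.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{level 4 braid group} $\B_n[4]$ consists of the braids in $\B_n$
whose unreduced Burau matrix at $t=-1$ is congruent to the identity mod 4.
By a theorem of Brendle and Margalit \cite{BM}, it is the subgroup generated
by the squares of all elements of the pure braid group $\PB_n$. This is the
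only description of $\B_n[4]$ that we use. Set
\[
\Z_n=\B_n/\B_n[4] \qquad\text{and}\qquad
\PZ_n=\PB_n/\B_n[4]\cong(\ZZ/2)^{\binom n2}.
\]

Kordek and Margalit \cite{KM} determined $H_1(\B_n[4];\CC)$ as a representation
of $\Z_n$ and proved that it is uniformly representation stable, in the sense
of Church and Farb \cite{CF}. Their result is Theorem~\ref{thm:reps} below,
and our purpose is to give a simpler proof of it.

The original proof, which is the only earlier one that we know, begins by
finding a basis. Linear independence comes from lifting braids to double covers
of the disk. Spanning comes from a generating set of squared Dehn twists, which
is cut down by the squared lantern relation and the Witt--Hall and Jacobi
identities. One must then find vectors that generate the irreducible summands.

We need none of these steps. Each eigenspace of $\PZ_n$ is dual to a twisted
cohomology group of $\PB_n$, and a twisted cocycle is an affine action on
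$\CC$. Such actions are easy to classify, because commuting is a transitive
relation on nontrivial affine maps. The inputs are the Birman exact sequence,
the transfer, and basic representation theory of finite groups.

\subsection*{Representations of $\Z_n$}

We adopt the notation of \cite{KM}. Let $[n]=\{1,\dots,n\}$, let
$[n]_\infty=[n]\cup\{\infty\}$, and let $[n]^{\underline 2}$ be the set of
2-element subsets of $[n]$. Let $\sigma_i$ be the standard generators of $\B_n$
and $T_{ij}=T_{ji}$ the Artin generators of $\PB_n$. Thus $T_{ij}$ is a Dehn
twist about a curve around the marked points $i$ and $j$ of the disk,
$T_{i,i+1}=\sigma_i^2$, and the classes of the $T_{ij}$ form a basis of
$H_1(\PB_n;\ZZ)$, on which $\B_n$ acts by permuting indices.

For $I\subseteq[n]^{\underline 2}$, define $\rho_I\colon\PB_n\to\{\pm1\}$ by
declaring that $\rho_I(T_{ij})=-1$ exactly when $\{i,j\}\in I$. These are the
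characters of $\PZ_n$. A representation on which $\PZ_n$ acts by $\rho_I$ is
called \emph{$I$-isotypic}. The stabilizers of $I$ in $\B_n$ and $\Z_n$ are
written $\B_n^I$ and $\Z_n^I$.

For each $m\ge 0$, fix one representative of each $S_m$-orbit of sets
$I\subseteq[m]^{\underline 2}$ whose union is $[m]$. For such an $I$ and for
$n\geq m$ there is a homomorphism $\Z_n^I\to\Z_m^I\times S_{n-m}$, which keeps
the first $m$ strands and records the permutation of the others. It is onto,
as $\B_n^I$ contains $\B_m^I\times\B_{n-m}$. Let $V_m(\rho)$ be an irreducible
$I$-isotypic representation of $\Z_m^I$, taken up to isomorphism, and let
$V_{n-m}(\lambda)$ be the irreducible representation of $S_{n-m}$ given by the
partition $(n-m-|\lambda|,\lambda)$. Then set
\[
V_n(\rho,\lambda)=\Ind_{\Z_n^I}^{\Z_n}
\bigl(V_m(\rho)\boxtimes V_{n-m}(\lambda)\bigr).
\]
For $m=0$ this is the $S_n$-representation $V_n(\lambda)$, written
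$V_n(1,\lambda)$.

We include among the representatives the sets
\[
I_3=\{\{1,3\},\{2,3\}\}\qquad\text{and}\qquad
I_4=\{\{1,3\},\{2,3\},\{1,4\},\{2,4\}\}.
\]
For $k\in\{3,4\}$ and $g\in\B_n^{I_k}$, let $\omega_k(g)$ be the sum over
$\{i,j\}\in I_k$ of the winding numbers of strands $i$ and $j$, where a
half-twist counts $1/2$. Equivalently, $\omega_k(g)$ is the winding number along
$g$ of the product of the $z_j-z_i$ with $\{i,j\}\in I_k$ and $i<j$. The
stabilizer of $I_k$ fixes this polynomial, so $\omega_k$ is a homomorphism to
$\ZZ$. The character $(-1)^{\omega_k}$ descends to $\Z_n^{I_k}$, and for $n=k$
it is called $\rho_k$. Since $\omega_k$ involves only the first $k$ strands,
\begin{equation}\label{eq:ind}
V_n(\rho_k,(0))=\Ind_{\Z_n^{I_k}}^{\Z_n}(-1)^{\omega_k}.
\end{equation}

\subsection*{Statement of the main theorem}

A sequence of $\Z_n$-representations $V_n$ with $\Z_n$-equivariant maps
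$\varphi_n\colon V_n\to V_{n+1}$ is \emph{uniformly representation stable} if
\begin{enumerate}
\item each $\varphi_n$ is injective,
\item the image of $\varphi_n$ generates $V_{n+1}$ as a $\Z_{n+1}$-module, and
\item for some $N$, the multiplicity of every $V_n(\rho,\lambda)$ in $V_n$ is
constant for $n\geq N$.
\end{enumerate}
For us the maps $\Z_n\to\Z_{n+1}$ and $\varphi_n$ are induced by adding a
strand.

\begin{theorem}[Kordek--Margalit]\label{thm:reps}
As a representation of $\Z_n$, the space $H_1(\B_n[4];\CC)$ is isomorphic to
\[
\begin{cases}
V_2(1,(0)) & n=2\\
V_3(1,(0))\oplus V_3(1,(1))\oplus V_3(\rho_3,(0)) & n=3\\
V_n(1,(0))\oplus V_n(1,(1))\oplus V_n(1,(2))\oplus V_n(\rho_3,(0))
\oplus V_n(\rho_4,(0)) & n\geq4.
\end{cases}
\]
The summands are irreducible, and the sequence $\{H_1(\B_n[4];\CC)\}_{n\geq2}$
is uniformly representation stable.
\end{theorem}

\subsection*{Characteristic varieties of the braid arrangement}

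For a finite subset $S$ of the sphere, let $\Gamma_S$ be the pure mapping class
group of the sphere with marked points $S$. Cap the disk by a disk with one
marked point $\infty$, and then forget the marked points outside a 4-element
set $Q\subseteq[n]_\infty$. This gives a surjection onto a free group of rank 2:
\[
f_Q\colon\PB_n\to\Gamma_{[n]_\infty}\to\Gamma_Q\cong F_2.
\]
We deduce Theorem~\ref{thm:reps} from the case $\chi=\rho_I$ of the following.

\begin{theorem}\label{thm:twisted}
Let $\chi\colon\PB_n\to\CC^\times$ be a nontrivial homomorphism. Then
$H^1(\PB_n;\CC_\chi)$ has dimension 1 if $\chi$ factors through some $f_Q$,
and it vanishes otherwise.
\end{theorem}

The $d$th characteristic variety of the braid arrangement is the set of $\chi$
with $\dim H^1(\PB_n;\CC_\chi)\geq d$. For $n\geq3$, Theorem~\ref{thm:twisted}
says that the first one is the union of the tori
$f_Q^*\Hom(\Gamma_Q,\CC^\times)$, and that the others contain no nontrivial
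character. Cohen and Suciu \cite{CS} identified these tori as the components
through the identity. Kordek and Margalit found the 2-torsion points as a
consequence of Theorem~\ref{thm:reps}; we run their deduction backwards. They
record as open the question of whether there are components missing the
identity. By Theorem~\ref{thm:twisted} there are none.

The maps $f_Q$ appear in several related results. Cohen, Falk, and Randell
\cite{CFR} classified the surjections from $\PB_n$ to free groups. Chen
\cite{Chen} showed that homomorphisms from $\PB_n$ to torsion-free hyperbolic
groups either have cyclic image or factor through forgetful maps to $F_2$; see
also Chen--Salter \cite{ChS}. Our Proposition~\ref{prop:affine} is the analogue
for the affine group. Koban, McCammond, and Meier \cite{KMM} used commuting
Dehn twists to show that the $f_Q$ account for the complement of the BNS
invariant of $\PB_n$. Finally, Cousin and Moussard \cite{CM} classified the
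finite braid group orbits of affine representations of punctured spheres.
Step~2 in the proof of Proposition~\ref{prop:affine} is in essence the case of
fixed points, for which we give a direct argument. Our proofs do not depend on
any of these results.

\subsection*{An explicit basis}

Let $\tau_{ij}$ be the class of $T_{ij}^2$ in the first homology of $\B_n[4]$.
The basis from which \cite{KM} starts is a by-product of our proof.

\begin{corollary}[Kordek--Margalit]\label{cor:basis}
The space $H_1(\B_n[4];\QQ)$ has dimension $3\binom n4+3\binom n3+\binom n2$.
A basis is the union of
\begin{align*}
\cS_1&=\{\tau_{ij}\mid i<j\},\\
\cS_2&=\{T_{ik}\tau_{ij},\ T_{jk}\tau_{ik},\ T_{ij}\tau_{jk}\mid i<j<k\},\\
\cS_3&=\{T_{i\ell}T_{jk}\tau_{ij},\ T_{ij}T_{k\ell}\tau_{ik},\
T_{ik}T_{j\ell}\tau_{i\ell}\mid i<j<k<\ell\}.
\end{align*}
\end{corollary}

\subsection*{Outline of the paper}

Section~\ref{sec:affine} classifies affine actions and proves
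Theorem~\ref{thm:twisted}. Section~\ref{sec:reps} deduces
Theorem~\ref{thm:reps}, and Section~\ref{sec:basis} proves
Corollary~\ref{cor:basis}.

\section{Affine actions from forgetful maps}\label{sec:affine}

This section contains the main argument, Proposition~\ref{prop:affine}. We
first collect the standard facts that it uses, and afterwards we translate it
into Theorem~\ref{thm:twisted}.

\subsection{The affine group and point pushing}

Let $\Aff(\CC)$ be the group of maps $z\mapsto\alpha z+\beta$ with
$\alpha\neq0$. The centralizer of a nontrivial translation is the group of
translations. Any other nontrivial element has a unique fixed point, and its
centralizer is the stabilizer of that point. These centralizers are abelian,
which has two consequences.
\begin{itemize}
\item[(A1)] Commuting is an equivalence relation $\sim$ on
$\Aff(\CC)\setminus\{1\}$.
\item[(A2)] Only the identity centralizes a nonabelian subgroup of $\Aff(\CC)$.
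\end{itemize}

The following can be found in \cite[Propositions 2.3 and 3.19 and
Section~4.2]{FM}.
\begin{itemize}
\item[(M1)] The group $\Gamma_S$ is trivial if $|S|\leq3$. The capping map
$\PB_n\to\Gamma_{[n]_\infty}$ is surjective, and its kernel is central.
\item[(M2)] (Birman exact sequence.) Let $|S|\geq4$ and $p\in S$. The forgetful
map $\Gamma_S\to\Gamma_{S\setminus p}$ is surjective, and point pushing
identifies its kernel $K_p$ with $\pi_1(S^2\setminus(S\setminus p),p)$.
Conjugation by $\Gamma_S$ on $K_p$ is the natural action on this fundamental
group.
\end{itemize}
If $|S|\geq5$, then forgetting a point $q\neq p$ restricts on $K_p$ to the map
of fundamental groups that fills in the puncture $q$; this is immediate from the
definition of point pushing. If $|S|=4$, then $\Gamma_S=K_p\cong F_2$ for each
$p\in S$. Finally, the $K_p$ generate $\Gamma_S$, since the image of $T_{ij}$
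in $\Gamma_{[n]_\infty}$ lies in $K_j$.

\subsection{Reduction to four marked points}

\begin{proposition}\label{prop:affine}
A homomorphism $\phi\colon\Gamma_S\to\Aff(\CC)$ with nonabelian image factors
through the forgetful map $\Gamma_S\to\Gamma_Q$ for some 4-element set
$Q\subseteq S$.
\end{proposition}

\begin{proof}
By (M1) we have $|S|\geq4$. By induction on $|S|$, it is enough to assume
$|S|\geq5$ and to find $q\in S$ with $\phi(K_q)=1$. There are three steps.

\p{Step 1: some $\phi(K_p)$ is nonabelian}
As the $K_p$ generate $\Gamma_S$, some $\phi(K_p)$ contains an element that is
not a translation. If $\phi(K_p)$ were abelian, it would fix exactly one point
of $\CC$. By normality all of $\phi(\Gamma_S)$ would fix that point, and so
would be abelian. Hence $\phi(K_p)$ is nonabelian.

\p{Step 2: $\phi$ kills a loop around a puncture}
Place $p$ at the south pole, and space the other points $q_1,\dots,q_m$ evenly
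along the equator. Here $m\geq4$, and indices are taken mod $m$. Let
$x_i\in K_p$ be the loop that follows a meridian, circles $q_i$, and returns,
oriented so that $x_1\cdots x_m=1$. These loops generate $K_p$. Let $t_i$ be
the Dehn twist about the boundary of a thin neighborhood of the equatorial arc
from $q_i$ to $q_{i+1}$. With the appropriate direction of twisting, $t_i$ acts
on $K_p$ by the square of Artin's automorphism:
\begin{equation}\label{eq:twist}
t_ix_jt_i^{-1}=
\begin{cases}
(x_ix_{i+1})\,x_j\,(x_ix_{i+1})^{-1} & j\in\{i,i+1\}\\
x_j & \text{otherwise.}
\end{cases}
\end{equation}

Set $a_i=\phi(x_i)$, and suppose for contradiction that every $a_i$ is
nontrivial. We claim that
\begin{equation}\label{eq:key}
a_i\not\sim a_{i+1}\quad\Longrightarrow\quad
a_ia_{i+1}\sim a_j\ \text{ for all } j\notin\{i,i+1\}.
\end{equation}
Indeed, if $a_i\not\sim a_{i+1}$ then $a_ia_{i+1}\neq1$. By the first line of
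\eqref{eq:twist}, the element $(a_ia_{i+1})^{-1}\phi(t_i)$ centralizes the
nonabelian group $\langle a_i,a_{i+1}\rangle$, so $\phi(t_i)=a_ia_{i+1}$ by
(A2). The second line of \eqref{eq:twist} now gives the claim.

By Step 1 and (A1), two consecutive $a_i$ fail to commute, say
$a_1\not\sim a_2$. Then \eqref{eq:key} gives $a_3\sim a_1a_2\sim a_4$. Since
$a_1a_2$ commutes with neither $a_1$ nor $a_2$, it follows that
\[
a_2\not\sim a_3\qquad\text{and}\qquad a_1\not\sim a_4.
\]
But now \eqref{eq:key} with $i=2$ gives $a_1\sim a_2a_3\sim a_4$, a
contradiction. So $\phi(x_i)=1$ for some $i$. Let $q=q_i$.

\p{Step 3: $\phi$ kills $K_q$}
The group $K_p\cap K_q$ is the kernel of filling in the puncture $q$, so it is
the normal closure of $x_i$ in $K_p$. Therefore $\phi$ kills it. It contains
$[K_p,K_q]$, because $K_p$ and $K_q$ are normal. Thus $\phi(K_q)$ centralizes
the nonabelian group $\phi(K_p)$, and it is trivial by (A2).
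\end{proof}

\subsection{Twisted cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Let $u\colon\PB_n\to\CC_\chi$ be a cocycle that is not a coboundary. The
identity $u(gh)=u(g)+\chi(g)u(h)$ says that
\[
\phi(g)(z)=\chi(g)z+u(g)
\]
defines a homomorphism $\phi\colon\PB_n\to\Aff(\CC)$. Since $\chi\neq1$, some
$\phi(g)$ has a unique fixed point $z_0$. If the image of $\phi$ were abelian,
it would fix $z_0$, and $u=(1-\chi)z_0$ would be a coboundary. So the image is
nonabelian. By (A2) and (M1) the map $\phi$ descends to $\Gamma_{[n]_\infty}$.
By Proposition~\ref{prop:affine}, both $\chi$ and $u$ factor through some
$f_Q$. This proves the vanishing statement.

Now suppose that $\chi$ factors through $f_Q$. The subgroup
$K_p\leq\Gamma_{[n]_\infty}$ maps onto $\Gamma_Q$ if $p\in Q$, and maps
trivially otherwise. Hence $Q=\{p\mid\chi(K_p)\neq1\}$ is determined by $\chi$.
The previous paragraph then shows that
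\[
f_Q^*\colon H^1(\Gamma_Q;\CC_\chi)\to H^1(\PB_n;\CC_\chi)
\]
is onto. It is injective because $f_Q$ is surjective. On $\Gamma_Q\cong F_2$
the cocycles form a space of dimension 2, and the coboundaries a space of
dimension 1. The theorem follows.
\end{proof}

\section{Representation stability}\label{sec:reps}

We now prove Theorem~\ref{thm:reps}. We first list the isotypic components of
$W=H_1(\B_n[4];\CC)$, then compute the action of their stabilizers, and finally
check stability.

\subsection{The isotypic components}

Write $W=\bigoplus_IW_I$, where $W_I$ is the subspace on which $\PZ_n$ acts by
$\rho_I$. For $g\in\B_n$ we have $gW_I=W_{g(I)}$.

If $N$ is a normal subgroup of finite index in a group $G$ and $M$ is a
$\CC[G]$-module, then restriction is an isomorphism
$H^1(G;M)\to H^1(N;M)^{G/N}$ \cite[Proposition III.10.4]{Brown}. In our case
this reads
\begin{equation}\label{eq:transfer}
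H^1(\PB_n;\CC_{\rho_I})\cong\Hom_{\PZ_n}(W,\CC_{\rho_I})=W_I^*.
\end{equation}
Taking $I=\emptyset$ and dualizing, we see that the equivariant map
$W\to H_1(\PB_n;\CC)$ is an isomorphism on $W_\emptyset$; it kills the other
$W_I$. So the components $e_{ij}\in W_\emptyset$ of the $\tau_{ij}$ form a basis
of $W_\emptyset$, on which $\B_n$ acts by permuting indices.

For distinct $i,j,k,\ell\in[n]_\infty$, set
\[
I(ij|k\ell)=\bigl\{\{i,k\},\{i,\ell\},\{j,k\},\{j,\ell\}\bigr\}
\cap[n]^{\underline 2}.
\]
There are $3\binom n3$ such sets with $\infty$ among the four indices, and they
form the $S_n$-orbit of $I(12|3\infty)=I_3$. The other $3\binom n4$ form the
orbit of $I(12|34)=I_4$.

\begin{lemma}\label{lem:lines}
Let $I\subseteq[n]^{\underline 2}$ be nonempty.
\begin{enumerate}
\item If $I$ has the form $I(ij|k\ell)$, then $\dim W_I=1$. Otherwise $W_I=0$.
\item The component of $\tau_{pq}$ in $W_{I(ij|k\ell)}$ is nonzero exactly when
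$\{p,q\}$ is $\{i,j\}$ or $\{k,\ell\}$.
\item For $n\geq4$, the classes $\tau_{12}$ and $\tau_{34}$ have the same
component in $W_{I_4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\{i,j,k,\ell\}$. Pushing $i$ around $j$, $k$, and $\ell$ gives a
presentation
\[
\Gamma_Q=\langle a,b,c\mid abc=1\rangle,
\]
where $a$, $b$, and $c$ are Dehn twists about curves that split $Q$ as
$ij|k\ell$, $ik|j\ell$, and $i\ell|jk$. The element $f_Q(T_{pq})$ is trivial
unless $p,q\in Q$. In that case it is the twist about a curve separating
$\{p,q\}$ from the other two points, so it is conjugate to the corresponding
one of $a$, $b$, and $c$.

Each of the three nontrivial homomorphisms $\Gamma_Q\to\{\pm1\}$ kills exactly
one of $a$, $b$, and $c$. Their pullbacks to $\PB_n$ are therefore the $\rho_I$
with $I$ equal to $I(ij|k\ell)$, $I(ik|j\ell)$, and $I(i\ell|jk)$. Statement (1)
now follows from Theorem~\ref{thm:twisted} and \eqref{eq:transfer}.

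Next, take $I=I(ij|k\ell)$, and let $\PB_n$ act on $\CC$ through $f_Q$ by
\[
a(z)=z+1,\qquad b(z)=-z,\qquad c(z)=1-z.
\]
The linear part of this action is $\rho_I$, so $\B_n[4]$ acts by translations.
We obtain a linear map $u\colon W\to\CC$ with $u(gw)=\rho_I(g)u(w)$ for
$g\in\PB_n$; in particular $u$ vanishes on $W_J$ for $J\neq I$. Since $b$ and
$c$ act as involutions, $u(\tau_{pq})$ equals $\pm2$ if $\{p,q\}$ is $\{i,j\}$
or $\{k,\ell\}$, and equals $0$ otherwise. Thus $u$ is nonzero, and it measures
the component in the line $W_I$. This proves (2).

For $Q=\{1,2,3,4\}$, the curves defining $T_{12}$ and $T_{34}$ are isotopic in
the sphere with marked points $Q$. So $f_Q(T_{12})=f_Q(T_{34})$ and
$u(\tau_{12})=u(\tau_{34})$, which proves (3).
\end{proof}

\subsection{The irreducible decomposition}

\begin{lemma}\label{lem:char}
For $k\in\{3,4\}$ and $n\geq k$, the group $\B_n^{I_k}$ acts on the line
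$W_{I_k}$ by $(-1)^{\omega_k}$.
\end{lemma}

\begin{proof}
On $\PB_n$ both characters equal $\rho_{I_k}$. The stabilizer of $I_k$ in $S_n$
is generated by $(1\,2)$, the $(j\ j{+}1)$ with $j>k$, and, if $k=4$, the
permutation $(1\,3)(2\,4)$. These lift to $\sigma_1$, the $\sigma_j$ with $j>k$,
and the braid $\gamma=\sigma_2\sigma_1\sigma_3\sigma_2$, which passes the first
two strands across the next two. It suffices to show that both characters are
trivial on these lifts.

The map $\omega_k$ vanishes on $\sigma_1$ and on these $\sigma_j$, and
$\omega_4(\gamma)=4\cdot\frac12=2$. On the other hand, $W_{I_k}$ is spanned by
the component $v$ of $\tau_{12}$, by Lemma~\ref{lem:lines}(2), and projection to
$W_{I_k}$ commutes with $\B_n^{I_k}$. The braids $\sigma_1$ and $\sigma_j$
commute with $T_{12}$, so they fix $v$. Finally
$\gamma\sigma_1\gamma^{-1}=\sigma_3$, so $\gamma\tau_{12}=\tau_{34}$, and
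$\gamma$ fixes $v$ by Lemma~\ref{lem:lines}(3).
\end{proof}

The next lemma allows us to read off multiplicities. It is an instance of
Clifford theory \cite{Clifford} and also appears in \cite{KM}.

\begin{lemma}\label{lem:labels}
The $V_n(\rho,\lambda)$ are irreducible and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
The $\Z_n^I$-module $U=V_m(\rho)\boxtimes V_{n-m}(\lambda)$ is irreducible and
$I$-isotypic. The summands $gU$ of the induced module have distinct types
$g(I)$, so they are its isotypic components. A nonzero submodule must meet one
of them nontrivially. It therefore meets $U$, and so contains $U$ and all of its
translates. Moreover, the induced module determines the orbit of $I$, hence $m$
and $I$, hence $U$, and hence $\rho$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps}, the decomposition]
By Lemma~\ref{lem:lines}(1), the nonzero $W_I$ with $I\neq\emptyset$ are indexed
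by the orbits of $I_3$ and $I_4$. Since $gW_I=W_{g(I)}$, we get
\begin{equation}\label{eq:decomp}
W\cong W_\emptyset\oplus\Ind_{\Z_n^{I_3}}^{\Z_n}W_{I_3}
\oplus\Ind_{\Z_n^{I_4}}^{\Z_n}W_{I_4},
\end{equation}
where the term for $I_k$ is absent if $n<k$. By Lemma~\ref{lem:char} and
\eqref{eq:ind}, that term is $V_n(\rho_k,(0))$. The term $W_\emptyset$ is the
permutation representation of $S_n$ on $[n]^{\underline 2}$. By Young's rule it
is $V_n(1,(0))\oplus V_n(1,(1))\oplus V_n(1,(2))$ for $n\geq4$, with only the
first two summands for $n=3$ and only the first for $n=2$. All of the summands
are irreducible by Lemma~\ref{lem:labels}.
\end{proof}

\subsection{Uniform representation stability}

\begin{proof}[Proof of Theorem~\ref{thm:reps}, stability]
Adding a strand and forgetting the last strand both take squares of pure braids
to squares of pure braids. The first operation therefore induces the equivariant
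map $\varphi_n$, and the second induces a left inverse. This is condition (1).

The submodule generated by $\tau_{12}$ contains every isotypic component of
$\tau_{12}$. So it contains $e_{12}$ and, by Lemma~\ref{lem:lines}(2), each line
$W_{I_k}$ occurring in \eqref{eq:decomp}. Hence $\tau_{12}$ generates $W$ for
every $n\geq2$. Since $\varphi_n(\tau_{12})=\tau_{12}$, condition (2) holds.

Condition (3) holds with $N=4$, by the decomposition and
Lemma~\ref{lem:labels}.
\end{proof}

\section{Basis and dimension}\label{sec:basis}

We close by reading off the basis from Lemma~\ref{lem:lines}.

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The dimension is given by \eqref{eq:decomp}, and it equals the number of listed
elements. So it suffices to show that their complex span $E$ is all of $W$. By
Lemma~\ref{lem:lines},
\[
\tau_{ij}=e_{ij}+\sum_{\{k,\ell\}\subseteq[n]_\infty\setminus\{i,j\}}
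v_{ij}^{k\ell},
\]
where $v_{ij}^{k\ell}$ spans $W_{I(ij|k\ell)}$. For
$k\in[n]\setminus\{i,j\}$, both $T_{ik}$ and $T_{jk}$ negate the terms having
$k$ as an upper index and fix the others. Thus
$T_{ik}\tau_{ij}=T_{jk}\tau_{ij}$ lies in $\cS_2$, whatever the order of $i$,
$j$, and $k$. Also, for distinct indices $i,j,k,\ell\in[n]$,
\[
(1-T_{i\ell})(1-T_{jk})\tau_{ij}=4v_{ij}^{k\ell}
\qquad\text{and}\qquad
(1-T_{ik})\tau_{ij}=2v_{ij}^{k\infty}
+2\sum_{r\in[n]\setminus\{i,j,k\}}v_{ij}^{kr}.
\]
The three elements of $\cS_3$ attached to a 4-element subset of $[n]$ correspond
to its three splittings into pairs. So the first formula shows that $E$ contains
each line $W_{I(ij|k\ell)}$ with all indices in $[n]$. The second formula then
shows that $E$ contains each $W_{I(ij|k\infty)}$. Finally, the expansion of
$\tau_{ij}$ shows that $E$ contains each $e_{ij}$. Hence $E=W$.
\end{proof}

\end{document}
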